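# Non-orientable Lagrangian surfaces in K3 surfaces and four-tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans asked for the least genus of a non-orientable Lagrangian surface in a given mod 2 homology class of a symplectic four-manifold. We answer this question for Kähler forms on K3 surfaces and linear forms on four-tori, apart from finitely many pairs (form, class) up to scaling and symplectomorphism. The least genus is 2, 4 or 6 on a K3 surface and 6 or 8 on a torus, and it does not depend on the form. We also prove that a Lagrangian Klein bottle in a K3 surface is never null-homologous mod 2. Irrational forms are treated by Ratner's theorem. Rational forms need explicit constructions, in which the symplectic class has odd degree on the Lagrangian.

**Contents**

1. Introduction
2. K3 surfaces, tori and their symplectic forms
3. Lower bounds for the genus
4. Lagrangian surgery and dense orbits
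5. Rational forms and odd classes

## 1. Introduction

### 1.1. The minimal genus problem

Let $(X,\omega)$ be a symplectic four-manifold. Lagrangian surfaces are closed and embedded unless we say otherwise. The **genus** of a connected non-orientable surface $L$ is $k=2-\chi(L)$, so a Klein bottle has genus 2. For $\beta\in H_2(X,\mathbb Z/2)$, let $\eta(X,\omega,\beta)$ be the least genus of a connected non-orientable Lagrangian in the class $\beta$. Evans [Ev] posed the problem of computing this number.

For $\mathbb R^4$ the answer is 6. Givental [Gi] constructed the surfaces, Audin [Au] found a congruence for their genus, and Shevchishin [Sh] and Nemirovski [Ne] excluded the Klein bottle. Dai, Ho and Li [DHL] showed that every class has a non-orientable Lagrangian representative. They also treated rational surfaces when one is free to choose the form.

For a fixed form the answer can depend on $[\omega]$. Shevchishin and Smirnov [SS] found that the existence of a certain Lagrangian $\mathbb RP^2$ is governed by triangle inequalities between periods. Evans suggested that on $S^2\times S^2$ the minimal genus is unbounded as $\omega$ varies. All these closed manifolds have $b^+=1$. We know of no earlier computation of $\eta$ for K3 surfaces or tori.

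### 1.2. Dense orbits and closed orbits

From now on $(X,\omega)$ is either a K3 surface with a Kähler form or a four-torus with a linear symplectic form. We identify homology with cohomology by Poincaré duality. The lattice $\Lambda=H^2(X,\mathbb Z)$ is even, so $\Lambda/2\Lambda$ carries the quadratic form
$$q(\beta)=\tfrac12\,\tilde\beta^{\,2}\bmod 2,$$
where $\tilde\beta$ is any integral lift of $\beta$.

We call $\omega$ **rational of degree $2d$** if $[\omega]$ is a positive multiple of a primitive class $h\in\Lambda$ with $h^2=2d$. Otherwise $\omega$ is **irrational**. In the rational case we write $\bar h$ for $h \bmod 2$, and call $\beta$ **even** or **odd** according to the parity of $h\cdot\beta$.

A non-orientable Lagrangian survives every small perturbation of $\omega$. The mapping class group orbit of an irrational form is dense among forms of the same volume, so one example serves all irrational forms. Entov and Verbitsky used this principle for symplectic packings and for Lagrangian tori [EV1, EV2].

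Rational forms have closed orbits, and here the difficulty lies in the odd classes. Such a class contains no orientable Lagrangian, even an immersed one, so it cannot be reached by surgery on orientable Lagrangians. We construct its representatives directly on tori, and by a degeneration on K3 surfaces.

### 1.3. Main results of this paper

Define $k_0(\beta)$ by the following table.

| | $\beta=0$ | $\beta\neq0,\ q(\beta)=0$ | $q(\beta)=1$ |
|---|---|---|---|
| K3 surface | 6 | 2 | 4 |
| four-torus | 6 | 6 | 8 |

**Theorem 1.1:** Let $(X,\omega)$ be a K3 surface with a Kähler form or a four-torus with a linear symplectic form, and let $\beta\in H_2(X,\mathbb Z/2)$.

(a) The genus $k$ of a connected non-orientable Lagrangian in the class $\beta$ satisfies $k\ge k_0(\beta)$ and $k\equiv k_0(\beta)\pmod 4$.

(b) There is a finite set $\mathcal D$ of positive integers such that every such $k$ occurs, except possibly when $\omega$ is rational of degree $2d$ and

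- $\beta=\bar h$ and $d\in\mathcal D$, or
- $X$ is a K3 surface, $d=1$, and $\beta$ is odd.

Thus $\eta(X,\omega,\beta)=k_0(\beta)$ outside these cases. We do not determine $\eta$ in the exceptional cases. They are finite in number up to scaling and symplectomorphism, and $\eta$ is always finite by [DHL]. This gives the following.

**Corollary 1.2:** On K3 surfaces and four-tori, $\eta$ is bounded by a constant independent of $\omega$ and $\beta$.

The entry 6 for K3 surfaces rests on an analogue of the Shevchishin–Nemirovski theorem, which has no exceptions.

**Theorem 1.3:** A Lagrangian Klein bottle in a K3 surface has non-zero mod 2 homology class.

## 2. K3 surfaces, tori and their symplectic forms

### 2.1. Dependence on the period

Let $U$ be the hyperbolic plane. Then $\Lambda=U^3\oplus E_8(-1)^2$ for a K3 surface, and $\Lambda=U^3$ for a torus. Let $G$ be the identity component of $O(\Lambda\otimes\mathbb R)$. Put $O=O(\Lambda)$ in the K3 case and $O=O(\Lambda)\cap G$ in the torus case. The latter group is the image of $SL_4(\mathbb Z)$, see [Shi].

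The next statement is a standard consequence of the Torelli theorem, the surjectivity of the period map and Moser's theorem; see [Hu] and [AV1].

**Theorem 2.1:** Every $a\in\Lambda\otimes\mathbb R$ with $a^2>0$ is a Kähler class on some marked K3 surface. Let $(X,\omega)$ and $(X',\omega')$ be K3 surfaces with Kähler forms. An isometry $H^2(X',\mathbb Z)\to H^2(X,\mathbb Z)$ which sends $[\omega']$ to $[\omega]$ and preserves the orientation of positive three-planes is induced by a symplectomorphism.

The isometry $-1$ reverses this orientation and is trivial mod 2, and the forms $\pm\omega$ have the same Lagrangians. Hence $\eta$ is a function $\eta(a,\beta)$ of $a=[\omega]$ and $\beta$. It is invariant under $O$ and under scaling of $a$. For tori the same holds because a linear form is determined by its class.

**Lemma 2.2** (cf. [SS], [Ev])**:** For fixed $\beta$ and $k$, the set $\{a:\eta(a,\beta)\le k\}$ is open.

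**Proof:** Let $L$ be a connected non-orientable Lagrangian for $\omega$. A class near $[\omega]$ contains a form $\omega'$ of the same type which is close to $\omega$. For a K3 surface this follows from the local Torelli theorem and Kodaira–Spencer stability.

Since $H^2(L,\mathbb R)=0$, the form $\omega'-\omega$ has a small primitive on a tubular neighbourhood of $L$. The corresponding Moser flow moves $L$ to an $\omega'$-Lagrangian. ∎

### 2.2. Orbits in the positive cone

Let $\Gamma\subset O\cap G$ consist of the isometries which are trivial mod 2. This is a lattice in $G$. The quadric $\mathcal Q=\{a^2=1\}$ is $G/H$, where $H=SO^+(2,n)$ and $n=19$ or $3$. The group $H$ is simple and non-compact. It has finite centralizer and is maximal among proper connected subgroups of $G$. For such a pair the following is known.

**Theorem 2.3:**

(i) (Ratner [Ra]) An $H$-orbit in $\Gamma\backslash G$ is either dense, or closed with a finite invariant measure.

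(ii) (Mozes–Shah [MS] with Dani–Margulis [DM]; see also [EMV]) The invariant probability measures on any sequence of distinct closed $H$-orbits converge to the Haar probability measure.

Amerik and Verbitsky [AV2] applied (ii) to period spaces in a similar way to the following.

**Corollary 2.4:** Let $W\subset\mathcal Q$ be open and non-empty. The complement of $\Gamma W$ is a finite union of $\Gamma$-orbits, and consists of multiples of rational vectors.

**Proof:** This complement corresponds to a proper closed $H$-invariant subset of $\Gamma\backslash G$. By (i) all orbits in it have finite volume, and by (ii) there are finitely many of them.

If $a$ corresponds to such an orbit, then $\Gamma$ meets the stabilizer of $a$ in a lattice. By Borel's density theorem, the fixed space of this lattice is $\mathbb Ra$. This line is therefore rational. ∎

### 2.3. Orbits modulo 2

The group $O$ is transitive on non-zero classes $\beta$ with a given value of $q$. For tori this is the classification of alternating forms over $\mathbb F_2$. For K3 surfaces it follows from a standard fact [Hu, Chapter 14]: in an even unimodular lattice containing $U^2$, every primitive vector is equivalent to some $e+nf$, where $e,f$ is the standard basis of one copy of $U$.

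**Lemma 2.5:** Let $h\in\Lambda$ be primitive, with $h^2=2d>0$. The stabilizer of $h$ in $O$ is transitive on the classes $\beta\notin\{0,\bar h\}$ with given $q(\beta)$ and given $\bar h\cdot\beta$.

**Proof:** Write $\Lambda=U\oplus\Lambda_0$ with $h=e+df$, and put $g=e-df\in h^\perp$. For an isotropic $u\in\Lambda_0$, consider the Eichler transvection
$$w\mapsto w+(w\cdot u)g-(w\cdot g)u+d(w\cdot u)u .$$
It is unipotent, lies in $O$, and fixes $h$. Modulo 2 it acts by
$$\beta\mapsto\beta+(\beta\cdot u)\bar h+(\beta\cdot\bar h+d\,\beta\cdot u)\,u .$$
Write $\beta=xe+yf+v$ with $v\in\Lambda_0/2\Lambda_0$. Two moves are available.

- If $v=0$, then $\beta\cdot\bar h=1$, because $\beta\notin\{0,\bar h\}$. A transvection with primitive $u$ makes $v$ non-zero and keeps $x$.
- If $v\ne0$, choose an isotropic $u$ with $v\cdot u=1$. This is possible since isotropic vectors span $\Lambda_0$. The transvection changes $x$.

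These moves bring $\beta$ to the form $yf+v$ with $v\ne0$. Then $y=\bar h\cdot\beta$ and $q(v)=q(\beta)$.

It remains to move $v$ by isometries of $\Lambda_0$. In the K3 case we use the fact recalled above. In the torus case $\Lambda_0$ is the lattice of integral $2\times2$ matrices with $q=\det$. The group $SL_2(\mathbb Z)\times SL_2(\mathbb Z)$ acts through $O$, and is transitive on matrices of a given rank mod 2. ∎

## 3. Lower bounds for the genus

### 3.1. Klein bottles in K3 surfaces

We use two known results. The first is due to Bauer [Ba] and T.-J. Li [Li].

**Theorem 3.1:** A closed symplectic four-manifold with $c_1=0$ has $b^+\le3$. Consequently its signature is at least $-16$.

The second sentence follows from $2\chi+3\sigma=0$, which gives $\sigma=4b_1-4-4b^+$.

**Theorem 3.2** (Guillou–Marin [GM])**:** Let $F$ be a characteristic surface, possibly non-orientable, in a closed simply connected oriented four-manifold $X$. Let $F\cdot F$ be its normal Euler number. There is a quadratic enhancement $\rho:H_1(F,\mathbb Z/2)\to\mathbb Z/4$ of the intersection form whose Brown invariant satisfies
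$$\sigma(X)-F\cdot F\equiv 2\,\mathrm{Br}(\rho)\pmod{16}.$$
Suppose that a two-sided simple curve $m\subset F$ bounds a generic immersed disc $\Delta$, normal to $F$ along $m$. Then
$$\rho(m)=2\bigl(\Delta\cdot F+e(\Delta)\bigr).$$
Here $\Delta\cdot F$ counts interior intersections, and $e(\Delta)$ is the normal Euler number of $\Delta$ relative to the normal field of $m$ in $F$.

The use of Luttinger surgery below, and its effect on mod 2 homology, are due to Nemirovski [Ne], who treated uniruled manifolds. We include the computation for K3 surfaces.

**Proof of Theorem 1.3. Step 1:** Suppose that $K$ is a Lagrangian Klein bottle with $[K]=0$. Present $K$ as the quotient of $\mathbb R\times\mathbb R/\mathbb Z$ by $(x,y)\mapsto(x+1,-y)$. Let $m$ be the curve $x=0$. It is two-sided and has order two in $H_1(K,\mathbb Z)$.

Identify a neighbourhood $N$ of $K$ with a disc bundle in $T^*K$. Let $\mu\subset\partial N$ be a meridian, and let $m'\subset\partial N$ be a push-off of $m$ by a constant covector. Since $[K]=0$ and $X$ is simply connected, linking with $K$ defines a class $\nu\in H^1(X\setminus K,\mathbb Z/2)$ with $\nu(\mu)=1$. We claim that $\nu(m')=1$.

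The surface $K$ is characteristic, because $X$ is spin. We have $K\cdot K=-\chi(K)=0$ and $\sigma(X)=-16$. Hence $\mathrm{Br}(\rho)=0$ in $\mathbb Z/8$.

The group $H_1(K,\mathbb Z/2)$ has an orthogonal basis of one-sided curves $l_1,l_2$ with $m=l_1+l_2$. Write $\rho(l_i)=\epsilon_i\in\{\pm1\}$. Then $\mathrm{Br}(\rho)=\epsilon_1+\epsilon_2$, so $\rho(m)=0$.

Choose a compatible almost complex structure $J$ which is standard on $N$. Let $\tau$ be the tangent field of $m$, and $n$ its normal field in $K$. Take a disc $\Delta$ leaving $K$ in the direction $J\tau$. Then $\Delta\cdot K\equiv\nu(m')$.

Since $c_1(X)=0$, the Maslov class is a homomorphism $H_1(K,\mathbb Z)\to\mathbb Z$. It vanishes on the torsion class $m$. So the first Chern number of $TX|_\Delta$ relative to the complex frame $(\tau,n)$ is zero.

Modulo 2 this number is the relative class $w_2$. Splitting $TX|_\Delta$ into the tangent and normal bundles of $\Delta$ shows that this class equals $\chi(\Delta)+e(\Delta)$. Therefore $e(\Delta)$ is odd. Now $\rho(m)=0$ gives $\nu(m')=1$.

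**Step 2:** Let $(p_x,p_y)$ be the cotangent coordinates, and let $\varepsilon$ be smaller than the radius of $N$. Choose a smooth function $\theta$ such that $\theta(t)=0$ for $t\le-\varepsilon/2$ and $\theta(-t)=1-\theta(t)$. On $\{|p|\ge\varepsilon\}$ define
$$\phi(x,y,p)=\begin{cases}(x,\ y+\theta(p_y),\ p),&p_x>0,\\ (x,y,p),&p_x\le0.\end{cases}$$
This is the model of Luttinger surgery used in [ADK]. It is a symplectomorphism, and it commutes with the deck transformation defining $K$. Remove $N$ and glue it back by $\phi$. We obtain a closed symplectic manifold $X'$.

The new meridian is homologous to $\mu\pm m'$, and $\nu$ vanishes on it by Step 1. So $\nu$ extends to a non-zero class in $H^1(X',\mathbb Z/2)$, which defines a connected double cover $X''\to X'$.

The class $c_1(X')$ vanishes outside $N$. It is therefore dual to an element of $H_2(N,\mathbb Z)=0$. By additivity of the signature, $\sigma(X')=-16$. Thus $X''$ is symplectic with $c_1=0$ and $\sigma=-32$. This contradicts Theorem 3.1. ∎

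### 3.2. Proof of Theorem 1.1(a)

Audin's congruence ([Au], see also [DHL]) states that the Pontryagin square of the class of a Lagrangian $L$ equals $\chi(L)$ mod 4. In our case it reads
$$k\equiv2+2q(\beta)\pmod4. \tag{3.1}$$
Together with Theorem 1.3, this proves (a) for K3 surfaces. On a torus we must exclude $k=2$ and $k=4$.

The fundamental group of a Klein bottle has cyclic image in $\pi_1(T^4)$. So a Lagrangian Klein bottle lifts to a covering $\mathbb R^4/\mathbb Zv\cong T^*S^1\times\mathbb R^2$. Compact subsets of this covering embed symplectically in $\mathbb R^4$. But $\mathbb R^4$ contains no Lagrangian Klein bottle [Sh, Ne].

A non-orientable surface of genus 4 has $b_1=3$. Any map from it to $T^4$ is therefore homotopic to a map into a three-dimensional subtorus. Every mod 2 class in such a subtorus has an integral lift of square zero. So $q(\beta)=0$, contrary to (3.1). ∎

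## 4. Lagrangian surgery and dense orbits

### 4.1. Adding a pair of handles

Polterovich surgery [Po] replaces a transverse double point of a Lagrangian surface by a handle. It preserves the mod 2 class and lowers the Euler characteristic by 2. If the two sheets are oriented, the handle respects their orientations for exactly one sign of the double point. The following consequence is well known, cf. [Gi], [DHL].

**Lemma 4.1:** Let $L\subset X$ be a Lagrangian with one or two components. Its mod 2 class contains a connected non-orientable Lagrangian of Euler characteristic $\chi(L)-4$.

**Proof:** Choose two points of $L$, on different components if there are two. Join them by an embedded arc which meets $L$ only at its ends and is not tangent to $L$ there. Near the arc there are Darboux coordinates $(x,y)\in T^*\mathbb R^2$ in which the two sheets are $y=(0,0)$ and $y=(1,0)$, and the arc is the segment joining them over $x=0$.

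Replace the first sheet by the graph of $df$, where
$$f=\delta\,a(x_1/\delta)\,b(x_2/\sqrt\delta)$$
and $\delta$ is small. Here $b$ is a bump function whose only critical point in $\{b>0\}$ is a non-degenerate maximum $b(0)=1$. The function $a\ge0$ has compact support. Its derivative takes values close to $[0,1]$ and meets the value 1 exactly twice, transversally.

The new sheet stays close to the arc. It meets the second sheet in two transverse points of opposite signs. Surgery at both points gives the required surface. ∎

In particular, if the genus $k$ occurs in a class, so does $k+4$. To prove Theorem 1.1(b) it is enough to realize $k_0(\beta)$.

### 4.2. Even classes

**Proposition 4.2:** For every $\omega$ we have $\eta(X,\omega,0)=6$. If $\omega$ is rational, then $\eta(X,\omega,\beta)=k_0(\beta)$ for every even class $\beta\ne\bar h$.

**Proof:** For $\beta=0$, apply Lemma 4.1 to a Lagrangian torus in a Darboux chart. For the other classes, Lemma 2.5 reduces the problem to one example with $\beta\notin\{0,\bar h\}$ for each value of $q$.

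*Tori.* Up to scaling, a rational torus of degree $2d$ is
$$T_d=\mathbb R^2/(\mathbb Z\times d\mathbb Z)\times\mathbb R^2/\mathbb Z^2,\qquad\omega=dp_1\wedge dq_1+dp_2\wedge dq_2 .$$
The Lagrangian tori $\{p=0\}$ and $\{q=0\}$ meet transversally in one point. Apply Lemma 4.1 to the first torus, and to the surgery of the two. This gives genera 6 and 8. Both classes pair non-trivially with $\{q=0\}$, so they differ from $0$ and $\bar h$.

*K3 surfaces.* Write $h=e+df$, and take orthogonal roots $\delta_1,\delta_2$ in a summand $E_8(-1)$. Choose a very general real class $b\in\langle h,\delta_1,\delta_2\rangle^\perp$ with $b^2=h^2$. The K3 surface with holomorphic form $\Omega$ of class $h+ib$ has Picard lattice $\langle\delta_1,\delta_2\rangle$. So, up to sign, the $\delta_i$ are the classes of two disjoint smooth rational curves.

These curves are Lagrangian for $\operatorname{Re}\Omega$. By hyperkähler rotation, this is a Kähler form of class $h$. Lemma 4.1 gives genus 4 in the class $\delta_1$ and genus 2 in the class $\delta_1+\delta_2$. ∎

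### 4.3. All but finitely many forms

**Proposition 4.3:** There is a finite set $\mathcal D$ with the following property. If $\omega$ is irrational, or rational of degree $2d$ with $d\notin\mathcal D$, then $\eta(X,\omega,\beta)=k_0(\beta)$ for all $\beta$.

**Proof:** Put
$$W_\beta=\{a\in\mathcal Q:\eta(a,\beta)\le k_0(\beta)\}.$$
This set is open by Lemma 2.2. It is $\Gamma$-invariant, because $\Gamma$ fixes $\beta$. It is non-empty by Proposition 4.2 and the transitivity of $O$ on non-zero classes with given $q$.

Apply Corollary 2.4 to each of the finitely many sets $W_\beta$, and use the lower bound of Theorem 1.1(a). ∎

## 5. Rational forms and odd classes

### 5.1. A Lagrangian with a corner

Consider $\mathbb R^2\times\mathbb R^2/\mathbb Z^2$ with the form $\omega=\sum dp_i\wedge dq_i$. Let $\ell\subset\mathbb R^2$ be a segment or a ray with primitive integral direction $v$. A **cylinder over $\ell$** is a Lagrangian of the form
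$$\{p\in\ell,\ \langle v,q\rangle=\text{const}\}.$$
We use the passage from holomorphic curves to Lagrangians with cylindrical ends, due to Mikhalkin [Mi] and Matessi [Ma]. Evans [Ev] applied it to non-orientable surfaces in toric manifolds.

**Lemma 5.1:** There is a connected, properly embedded Lagrangian $V$ with $\chi(V)=-2$ and the following property. Over the complement of an arbitrarily small disc around $p=0$, it consists of two cylinders, over the rays $\mathbb R_+(1,1)$ and $\mathbb R_+(-1,1)$.

**Proof:** For small $\varepsilon>0$ put
$$z=e^{2\pi(p_1/\varepsilon+iq_2)},\qquad w=e^{2\pi(p_2/\varepsilon-iq_1)} .$$
The imaginary part of $d\log z\wedge d\log w$ is a non-zero constant multiple of $\omega$. So the curve $w=z-z^{-1}$ is Lagrangian. It is a sphere with four punctures, at $z=\infty,0,1,-1$.

The first two ends are asymptotic to cylinders over the two given rays. The last two are asymptotic, as $p_2\to-\infty$, to the cylinders
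$$\{p_1=0,\ q_2=0\}\quad\text{and}\quad\{p_1=0,\ q_2=\tfrac12\}.$$

Each end is the graph of a closed 1-form over its cylinder. This form decays exponentially, so its period vanishes and it has a decaying primitive. Cutting off these primitives makes all four ends cylindrical for $|p|\ge C\varepsilon$. By scaling, $C$ can be chosen independent of $\varepsilon$.

The two lower ends are now products of the circle $\{p_1=0\}$ in the $(p_1,q_1)$-cylinder with two parallel rays in the $(p_2,q_2)$-cylinder. Truncate these rays at $p_2=-2C\varepsilon$, and join their endpoints smoothly by an embedded arc just below that level. The product of this arc with the circle is a Lagrangian annulus. Attaching it does not change the Euler characteristic. ∎

### 5.2. Tori

**Proposition 5.2:** On every rational torus, $\eta=k_0(\beta)$ for all odd $\beta$.

**Proof:** We work in $T_d$. Place one copy of $V$ with its corner at $(0,0)$. Transform a second copy by $(p,q)\mapsto(-p,-q)$, and place its corner at $(\frac12,\frac12)$. In the base torus the two corners are joined by two segments, of slopes $1$ and $-1$.

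The map $q\mapsto(q_1+q_2,\ q_2-q_1)$ of $\mathbb R^2/\mathbb Z^2$ is surjective. So we can translate the second copy in $q$ until the cylinders agree over both segments. Truncating the ends and gluing them gives a connected closed Lagrangian $L$ with $\chi(L)=-4$. It is embedded, and on it $p_2$ stays close to the interval $[0,\frac12]$.

The projection of $L$ to the $(p_1,q_1)$-torus is a diffeomorphism over a neighbourhood of $\{p_1=\frac14\}$, so it has degree 1 mod 2. The projection to the $(p_2,q_2)$-torus is not surjective. Hence $h\cdot[L]$ is odd. An orientable Lagrangian would have $h\cdot[L]=0$. So $L$ is non-orientable, of genus 6.

The Lagrangian torus $\{p_1=\frac14,\ q_2=0\}$ meets $L$ transversally in one point. Surgery at this point gives a surface of genus 8, again in an odd class. By (3.1) the two examples have $q=0$ and $q=1$. Lemma 2.5 completes the proof. ∎

### 5.3. K3 surfaces

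**Lemma 5.3:** Let $Q=\mathbb P^1\times\mathbb P^1$ carry a Kähler form whose class is proportional to $c_1(\mathcal O(1,1))$. Let $D\subset Q$ be a smooth anticanonical curve. Then $Q\setminus D$ contains a Lagrangian Klein bottle on which $\mathcal O(1,1)$ has odd degree.

**Proof:** By Moser's theorem and the connectedness of the space of smooth anticanonical curves, it is enough to treat one form and one curve. Take the toric form with moment polygon $[-\frac12,\frac12]^2$, and place the corner of $V$ at the centre. The two ends run into the two upper vertices.

In toric Darboux coordinates at such a vertex, the closure of the end is
$$\{|z_1|=|z_2|,\ \arg(z_1z_2)=\text{const}\}.$$
This is a smooth Lagrangian disc. So the closure $K$ of $V$ is a connected closed Lagrangian with $\chi(K)=0$. As in Proposition 5.2, its projections to the two factors have degrees 1 and 0 mod 2. Thus $\mathcal O(1,1)$ has odd degree on $K$, and $K$ is a Klein bottle.

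Let $s_0$ be the anticanonical section defining the toric boundary. On $K$ it vanishes only at the two vertices. Near each of them $s_0$ is the product of the holomorphic toric coordinates, so its values on $K$ lie on one ray in $\mathbb C$.

Take a general anticanonical section $s$. Choose the argument of $t\in\mathbb C$ so that $-ts$ lies off the corresponding ray at both vertices. For small $|t|\neq0$, the curve $\{s_0+ts=0\}$ is smooth and misses $K$. ∎

We shall realize $Q$ as a component of a degenerate polarized K3 surface. For this we use Friedman's smoothing theorem [Fr] in the following form.

**Theorem 5.4:** Let $X_0$ be the union of two smooth rational surfaces, glued transversally along a smooth elliptic curve $D$ which is anticanonical in both. Assume that $X_0$ is **d-semistable**, that is, the two normal bundles of $D$ are dual to each other. Then the versal deformation space of $X_0$ has a smooth component $B$, with smooth total space, whose general fibre is a K3 surface. The singular fibres lie over a smooth divisor $B_0\subset B$, which parametrizes the locally trivial d-semistable deformations of $X_0$.

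**Proposition 5.5:** On a K3 surface with a rational form of degree $2d\ge4$, we have $\eta=k_0(\beta)$ for all odd $\beta$.

**Proof. Step 1: the second component.** Let $Y$ be the blow-up of $\mathbb P^2$ at points $x_1,\dots,x_{17}$ of a smooth cubic, and let $D$ be the strict transform of the cubic. Write $\ell$ for the class of a line and $E_i$ for the exceptional classes. Then $D^2=-8$. The class
$$F=3\ell-E_1-\dots-E_9=D+E_{10}+\dots+E_{17}$$
has degree zero on each curve in the last sum. It is therefore nef, with $F^2=0$. Put
$$\begin{aligned}M_1&=2\ell-E_1-E_2,&M_2&=3\ell-E_1-\dots-E_5,\\ M_3&=4\ell-2E_1-E_2-\dots-E_7,&M_4&=6\ell-2E_1-\dots-2E_7 .\end{aligned}$$
For general $x_1,\dots,x_7$ these classes are nef. They satisfy $M_j^2=2j$ and $M_j\cdot D=M_j\cdot F=4$.

Write $d-1=j+4t$ with $1\le j\le4$ and $t\ge0$, and set $M=M_j+tF$. Then $M$ is nef, and
$$M^2=2d-2,\qquad M\cdot D=4 .$$

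Choose $x_1,\dots,x_{16}$ very general. Determine $x_{17}$ by requiring that the degree zero bundle $(2M+D)|_D$ be trivial. The kernel of $\operatorname{Pic}Y\to\operatorname{Pic}D$ is then generated by $2M+D$, which has square $8d>0$. In particular the seventeen points are distinct.

We claim that $A=M+\frac14D$ is ample. We have $A^2>0$ and $A\cdot D=2$. Any irreducible curve $C\ne D$ has $M\cdot C\ge0$ and $D\cdot C\ge0$. If both numbers vanish, then $C$ lies in the kernel above, while $C^2<0$ by the Hodge index theorem. This is impossible, and the Nakai–Moishezon criterion proves the claim.

**Step 2: a sphere.** We show that, for any Kähler form of class $A$, there is a Lagrangian sphere in $Y\setminus D$.

Keep $x_1,\dots,x_{16}$ fixed and let $x_{17}$ move along the cubic. When $x_{17}=x_{16}$, the kernel of restriction to $D$ is generated by the class of the $(-2)$-curve $E_{16}-E_{17}$. This curve is disjoint from $D$. By the argument of Step 1, it is the only curve on which $A$ vanishes. So $A$ is ample on the nodal surface obtained by contracting it.

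For nearby positions of $x_{17}$, the vanishing cycle of this node is a Lagrangian sphere disjoint from $D$. The positions of $x_{17}$ for which $A$ is ample on the smooth surface form a Zariski open, hence connected, subset of the cubic. By Moser's theorem the corresponding pairs $(Y,D)$ are all symplectomorphic.

**Step 3: smoothing.** Embed $D$ in $\mathbb P^3$ by $M|_D$, and let $Q$ be a smooth quadric containing it. The normal bundle of $D$ in $Q$ is $2M|_D$. So $X_0=Q\cup_DY$ is d-semistable. It carries the line bundles
$$\mathcal L=(\mathcal O_Q(1,1),\ M),\qquad\xi=(\mathcal O_Q(-D),\ \mathcal O_Y(D)).$$
We have $\mathcal L^2=2d$. The class $\mathcal L+\frac14\xi$ is ample, since it restricts to $\frac12\mathcal O(1,1)$ and to $A$.

Let $\pi:\mathcal X\to B$ be the family of Theorem 5.4. The component of $\pi^{-1}(B_0)$ containing $Q$ defines an extension of $\xi$, which is trivial on the smooth fibres.

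By the exponential sequence, the obstruction to extending $\mathcal L$ is a section $o$ of the line bundle $R^2\pi_*\mathcal O_{\mathcal X}$. It vanishes at the origin, but not identically on $B_0$. To see the latter, keep $Q$ fixed and move $x_1$ and $x_{17}$ with their sum on $D$ constant. This preserves d-semistability and destroys the isomorphism $M|_D\cong\mathcal O(1,1)|_D$.

The hypersurface $\{o=0\}$ therefore contains a curve through the origin which is not contained in $B_0$. Pull the family back to its normalization. We obtain a family $X_s$ over a disc, with K3 fibres for $s\ne0$, over which $\mathcal L$ extends.

A multiple of $\mathcal L+\frac14\xi$ embeds this family in a projective space over a smaller disc. Restrict the suitably scaled Fubini–Study form to the fibres. For $s\ne0$ its class is $h=c_1(\mathcal L|_{X_s})$, and $h^2=2d$.

**Step 4: transport.** Lemma 5.3 gives a Lagrangian Klein bottle in $Q\setminus D$, and Step 2 gives a Lagrangian sphere in $Y\setminus D$. Both lie in the smooth locus of $X_0$. Symplectic parallel transport carries them to disjoint Lagrangians $K,S\subset X_s$ for small $s$. The degree of $h$ on $K$ is odd.

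The class $h$ is primitive. Indeed, $E_1-E_9$ is orthogonal to $D$, so it is represented by a cycle in $Y\setminus D$. The degree of $h$ on the transported cycle is $M\cdot(E_1-E_9)\in\{1,2\}$. Moreover $h$ is not divisible by 2, because it has odd degree on $K$.

Thus $X_s$ has degree $2d$ and contains a Lagrangian Klein bottle in an odd class. Lemma 4.1, applied to $K\sqcup S$, gives a surface of genus 4 in an odd class. By (3.1) these two classes have $q=0$ and $q=1$. Theorem 2.1 and Lemma 2.5 complete the proof. ∎

### 5.4. Proof of Theorem 1.1(b) and closing remarks

By Lemma 4.1 it is enough to realize the genus $k_0(\beta)$. Proposition 4.3 does this for irrational forms, and for rational forms with $d\notin\mathcal D$. For $d\in\mathcal D$, Proposition 4.2 covers all even classes except $\bar h$. Propositions 5.2 and 5.5 cover all odd classes, except on K3 surfaces of degree 2. ∎

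**Remark 5.6:** The proof does not identify the set $\mathcal D$, which matters only for the class $\bar h$. The restriction $d\ge2$ in Proposition 5.5 comes from the requirement $M^2=2d-2>0$. We do not know whether a K3 surface of degree 2 contains a Lagrangian Klein bottle in an odd class.
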